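\documentclass[letterpaper, DIV=15]{scrartcl}
\usepackage{amssymb,amsthm,mathtools,times}
\usepackage[square,sort,comma,numbers]{natbib}

\newcommand{\gap}{\operatorname{gap}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\braket}[2]{\langle {#1}\,|\,{#2}\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title{\LARGE A short proof of the spectral gap of a fractional\\ quantum Hall system on a thin torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\minisec{Abstract}
We give an elementary proof of the theorem of Warzel and Young that the truncated $\nu=1/3$ Haldane pseudopotential on the torus has a spectral gap which is uniform in the volume and stays open at small coupling. On the subspaces containing its ground states, the Hamiltonian generates a hard-core lattice gas dynamics on paths and cycles, and a maximum principle bounds its nonzero eigenvalues. On the remaining states, three linear identities bound the energy from below. Neither the martingale method nor a finite-size criterion is needed. The resulting estimate implies the original one, and holds for all nonzero couplings and all rings of at least ten sites.

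\section{Introduction}\label{sec:intro}

\subsection{The truncated pseudopotential on the torus}

The Laughlin state at filling $\nu=1/3$ is a zero-energy state of Haldane's pseudopotential \cite{Haldane}, and the incompressibility of the quantum Hall fluid is attributed to a gap above this energy. On a torus, the orbitals of the lowest Landau level are labeled by the sites of a ring. When the torus is thin, the interaction decays quickly along this ring, and keeping its leading terms gives the finite-range model studied in \cite{NWB,Jansen,NWY,WY}.

After a Jordan-Wigner transformation, for which we refer to \cite[Section~1.2]{WY}, this model is a spin chain on $\Lambda=\bZ/L\bZ$. Its Hilbert space $\cH_\Lambda=\bigotimes_{x\in\Lambda}\bC^2$ has the orthonormal basis $\ket{\mu}$ indexed by the particle configurations $\mu\in\{0,1\}^\Lambda$. With $\sigma^-=\ket{0}\langle1|$ and $n=\ket{1}\langle1|$, the Hamiltonian reads
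\begin{equation}\label{def:H}
H_\Lambda^\per=\sum_{x\in\Lambda}\left(n_xn_{x+2}+\kappa\, q_x^*q_x\right),\qquad
q_x=\sigma^-_{x+1}\sigma^-_{x+2}-\lambda\,\sigma^-_x\sigma^-_{x+3},
\end{equation}
where $\kappa\geq0$ and $\lambda\in\bC$ are treated as free parameters. This operator is non-negative and annihilates the empty configuration, so $\gap(H_\Lambda^\per)$ is its smallest positive eigenvalue.

\subsection{Bulk spectral gap of the spin chain}

Nachtergaele, Warzel and Young \cite{NWY} established a gap uniform in $L$, with a bound that vanishes as $\lambda\to0$. Warzel and Young removed this defect in \cite[Theorem~1.1]{WY}. For a certain explicit increasing function $f:[0,\infty)\to[0,\infty)$, all $\kappa\geq0$, and all $\lambda\neq0$ with $f(|\lambda|^2)<1/3$, they showed
\begin{equation}\label{eq:WY}
\liminf_{L\to\infty}\gap(H_\Lambda^\per)\geq\min\left\{\gamma^\per,\ \frac{\kappa}{6(1+2|\lambda|^2)}\left(1-\sqrt{3f(|\lambda|^2)}\right)^2\right\},
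\end{equation}
where
\begin{equation}\label{def:gammaper}
\gamma^\per=\frac13\min\left\{1,\ \frac{\kappa}{2+2\kappa|\lambda|^2},\ \frac{\kappa}{1+\kappa}\right\}.
\end{equation}
The condition on $f$ is known to hold for $|\lambda|<5.3$ \cite[Appendix~A]{NWY}. We prove the following stronger statement.

\begin{theorem}\label{thm:main}
For all $L\geq10$, $\kappa>0$ and $0\neq\lambda\in\bC$,
\begin{equation}\label{eq:main}
\gap(H_\Lambda^\per)\ \geq\ \min\left\{\frac{\kappa}{4+2\kappa(1+|\lambda|^2)},\ \frac{\kappa}{1+|\lambda|^2}\right\}
\ \geq\ \min\left\{\gamma^\per,\ \frac{\kappa}{6(1+2|\lambda|^2)}\right\}.
\end{equation}
\end{theorem}

Since $(1-\sqrt{3f})^2\leq1$ whenever $0\leq f<1/3$, this implies \eqref{eq:WY} for the function $f$ of \cite{WY}, and indeed for every non-negative $f$. The case $\kappa=0$ of \eqref{eq:WY} is trivial, as its right side then vanishes. The later account \cite{Young} has $\kappa/(2+\kappa)$ as the last entry of \eqref{def:gammaper}, and Theorem~\ref{thm:main} covers both versions.

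The proofs in \cite{WY,Young} follow a strategy from \cite{WYb}, which splits $\cH_\Lambda$ into a space of tilings and its complement. Most of the work concerns the tiling space. There one classifies the tilings and ground states of open chains, estimates overlaps of ground-state projections for the martingale method \cite{Nachtergaele}, and returns to the ring with Knabe's criterion \cite{Knabe}. We keep the splitting, but replace all of these steps by one maximum principle which applies directly on the ring. No ground state has to be computed. On the complement we use the same local moves as \cite{WY}. Summing over all occurrences of a pattern removes the need to select a move for each configuration and to count preimages.

The maximum principle also has precedents. Descriptions of the squeezed states of the thin torus by a chain with nearest-neighbor exclusion appear in \cite{MBR,Kirmani}. The operator that arises here is Lesanovsky's Hamiltonian \cite{Lesanovsky}, for which Katsura \cite{Katsura} obtained a gap by Knabe's method in the range corresponding to $|\lambda|<1$. It is similar to the generator of a Glauber dynamics for the hard-core model. Luby and Vigoda \cite{LV} proved rapid mixing of this dynamics on triangle-free graphs by a coupling, and our weight \eqref{def:weight} is modeled on their potential function. Turning a contractive coupling into a bound on eigenvalues through the Lipschitz norm of an eigenfunction is an idea of Chen \cite{Chen}. Section~\ref{sec:max} is a direct version of these two arguments for graphs of degree two, and our contribution is the observation that it settles the tiling space for every $\lambda\neq0$. None of the cited results is assumed in the proof of Theorem~\ref{thm:main}.

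Gaps have recently also been obtained for the untruncated pseudopotential, on sufficiently thin tori \cite{ShiXue} and on the sphere (see \cite{Gao} and the references there). These results concern other operators than \eqref{def:H}.

Section~\ref{sec:subspaces} describes the invariant subspaces. Section~\ref{sec:proof} contains the two estimates and the proof of Theorem~\ref{thm:main}. Throughout, $L\geq10$, $\kappa>0$, $\lambda\neq0$, and $r:=|\lambda|^2$.

\section{Invariant subspaces}\label{sec:subspaces}

The off-diagonal part of $q_x^*q_x$ exchanges the words $1001$ and $0110$ on the sites $[x,x+3]$. We call the move $1001\to0110$ \emph{squeezing}. It is convenient to describe a configuration by its \emph{spacings}, the distances from each particle to the next one around the ring.

\subsection{Tilings and independent sets}

Let $G$ be a finite graph. A set $S$ of vertices is \emph{independent} if no two of its elements are adjacent. A vertex is \emph{free} for $S$ if it neither belongs to $S$ nor has a neighbor in $S$, and $F(S)$ denotes the set of free vertices. We write $S+z$ and $S-z$ for adding and removing a vertex. On functions $g$ of independent sets, define
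\begin{equation}\label{def:L}
(\cL_Gg)(S)=\sum_{z\in S}\big[g(S)-g(S-z)\big]+r\sum_{z\in F(S)}\big[g(S)-g(S+z)\big].
\end{equation}

A \emph{root} is a set $R\subseteq\Lambda$ of occupied sites all of whose spacings are at least $3$. Its graph $G_R$ has the vertex set $\{x: x,\,x+3\in R\}$, with $x$ and $y$ adjacent if $y=x\pm3$. Thus a vertex stands for a pair of particles that can be squeezed, and two vertices are adjacent if the pairs share a particle. All degrees in $G_R$ are at most two. There are no triangles, because $\pm3\pm3\pm3\neq0$ modulo $L$.

For an independent set $S$ of $G_R$, let $\mu(R,S)$ be the configuration obtained from $R$ by moving the particles at $x,x+3$ to $x+1,x+2$ for every $x\in S$. These configurations are the void-monomer-dimer tilings of \cite{NWY,WY}. We abbreviate $\ket{R,S}=\ket{\mu(R,S)}$ and set
\[
\cC(R)=\spa\{\ket{R,S}: S\text{ independent in }G_R\},\qquad \cC=\sum_{R\text{ root}}\cC(R).
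\]

\begin{lem}\label{lem:hardcore}
The subspaces $\cC(R)$ are mutually orthogonal and invariant under $H_\Lambda^\per$. The restriction of $H_\Lambda^\per$ to $\cC(R)$ is similar to $\kappa\cL_{G_R}$.
\end{lem}

\begin{proof}
The spacing within a squeezed pair is $1$. Any other spacing is at least $3$ in $R$, and grows by one for each of its two ends that is moved. Hence, in $\mu(R,S)$,
\begin{enumerate}\setlength{\itemsep}{0pt}
\item the spacings equal to $1$ are exactly those of the pairs in $S$;
\item the spacings equal to $3$ are exactly those of the pairs in $F(S)$;
\item no spacing equals $2$, and any two consecutive spacings add up to at least $5$.
\end{enumerate}
By the first property, $\mu(R,S)$ determines $S$ and then $R$, so the vectors $\ket{R,S}$ are orthonormal. By the third, particles at distance at most $3$ are consecutive. It follows that every $n_xn_{x+2}$ annihilates $\ket{R,S}$. So does $q_x$, unless $x\in S$ or $x\in F(S)$, in which cases the sites $[x,x+3]$ read $0110$ and $1001$, respectively. For $x\in F(S)$, the definition of $q_x$ gives
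\[
q_x^*q_x\ket{R,S}=r\ket{R,S}-\lambda\ket{R,S+x},\qquad
q_x^*q_x\ket{R,S+x}=\ket{R,S+x}-\overline\lambda\ket{R,S}.
\]
Summing over $x$ and comparing with \eqref{def:L}, we find for every function $g$
\[
H_\Lambda^\per\sum_S\lambda^{|S|}g(S)\ket{R,S}=\kappa\sum_S\lambda^{|S|}(\cL_{G_R}g)(S)\ket{R,S}.
\]
As $\lambda\neq0$, this proves both the invariance and the similarity.
\end{proof}

\subsection{Configurations outside the tiling space}

The complement $\cC^\perp$ is spanned by the configurations that are not of the form $\mu(R,S)$. Each of them can be recognized locally, compare \cite[Lemma~2.1]{WY}.

\begin{lem}\label{lem:words}
A configuration which is not of the form $\mu(R,S)$ has two particles at distance $2$, or contains one of the words
\begin{equation}\label{eq:words}
011001,\qquad 100110,\qquad 11000110 .
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\mu$ has none of these features. Then no spacing equals $2$ and no two consecutive spacings equal $1$, so a spacing next to a $1$ is at least $3$. The absence of the first two words raises this to $4$. The absence of the third word shows that a spacing between two $1$'s is at least $5$. Now move both particles of each pair with spacing $1$ one step outwards. Their spacing becomes $3$, while any other spacing shrinks by the number of $1$'s next to it and so remains at least $3$. The result is a root, from which $\mu$ arises by squeezing disjoint pairs.
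\end{proof}

\section{Uniform bulk gap via a maximum principle}\label{sec:proof}

By Lemma~\ref{lem:hardcore} and self-adjointness, $H_\Lambda^\per$ is block diagonal with respect to
\begin{equation}\label{eq:blocks}
\cH_\Lambda=\Big(\bigoplus_{R}\cC(R)\Big)\oplus\cC^\perp .
\end{equation}
We bound the nonzero eigenvalues on each $\cC(R)$ first, and then the lowest eigenvalue on $\cC^\perp$.

\subsection{Maximum principle}\label{sec:max}

The idea is to evaluate the eigenvalue equation at the place where a weighted gradient of the eigenfunction is largest.

\begin{theorem}\label{thm:max}
Let $G$ be a finite graph without triangles whose degrees are at most two. Then every positive eigenvalue $E$ of $\cL_G$ satisfies $E\geq 1/(1+r)$.
\end{theorem}

\begin{proof}
Let $g$ be a real eigenfunction for $E$. For $x\in F(S)$, let $N_x(S)$ be the set of neighbors of $x$ in $F(S)$, and put
\[
u_x(S)=g(S+x)-g(S),\qquad k_x(S)=|N_x(S)| .
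\]
Since $\cL_G$ annihilates constants, $g$ is not constant, and so $u$ is not identically zero. The set $F(S)$ is the disjoint union of $\{x\}$, $N_x(S)$ and $F(S+x)$. Subtracting the equation $Eg=\cL_Gg$ at $S$ from the same equation at $S+x$ therefore yields
\begin{equation}\label{eq:gradient}
\begin{split}
E\,u_x(S)={}&(1+r)\,u_x(S)+r\sum_{y\in N_x(S)}u_y(S)\\
&+\sum_{z\in S}\big[u_x(S)-u_x(S-z)\big]+r\sum_{z\in F(S+x)}\big[u_x(S)-u_x(S+z)\big].
\end{split}
\end{equation}
With a constant $a>0$ to be chosen below, introduce the weight
\begin{equation}\label{def:weight}
\omega_x(S)=1+a\,k_x(S).
\end{equation}
Fix a pair $(x,S)$ which maximizes $|u_x(S)|/\omega_x(S)$, and multiply $g$ by a real constant so that $u_x(S)=\omega_x(S)$. Then $|u|\leq\omega$ everywhere, and \eqref{eq:gradient} implies
\begin{equation}\label{eq:atmax}
\begin{split}
E\,\omega_x(S)\geq{}&(1+r)\,\omega_x(S)-r\sum_{y\in N_x(S)}\omega_y(S)\\
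&+a\sum_{z\in S}\big[k_x(S)-k_x(S-z)\big]+ra\sum_{z\in F(S+x)}\big[k_x(S)-k_x(S+z)\big].
\end{split}
\end{equation}

Write $k=k_x(S)$, and let $m$ be the number of edges between $N_x(S)$ and $F(S+x)$. The three sums in \eqref{eq:atmax} are evaluated as follows.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item As there are no triangles, the free neighbors of $y\in N_x(S)$ are $x$ and the neighbors of $y$ in $F(S+x)$. The first sum thus equals $k+a(k+m)$.
\item At most $2-k$ neighbors of $x$ are not free for $S$, and each of them is freed by the removal of at most one $z\in S$. The second sum is thus at least $-(2-k)$.
\item Adding $z\in F(S+x)$ to $S$ deletes from $N_x(S)$ exactly the neighbors of $z$. The third sum thus equals $m$.
\end{enumerate}
The terms containing $m$ cancel, and we are left with
\begin{equation}\label{eq:final}
E\,(1+ak)\ \geq\ (1+r)(1+ak)-r(1+a)k-a(2-k)\ =\ 1+r-2a+(2a-r)k .
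\end{equation}
For $a=r/2$ the right side equals $1$, while $1+ak\leq1+r$ because $k\leq2$.
\end{proof}

Although we do not need it, the same computation gives the optimal constant. If $a$ is the positive solution of $2a^2+(1-r)a=r$, the right side of \eqref{eq:final} equals $\gamma_*(1+ak)$ with
\[
\gamma_*=1+r-2a=\tfrac12\left(3+r-\sqrt{1+6r+r^2}\right).
\]
Hence $E\geq\gamma_*$. For even cycles, $\gamma_*$ is the eigenvalue of an exact excited state found by Lesanovsky \cite{Lesanovsky}; see also \cite[Table~I]{MLM}, where $z^2=r$ and energies are divided by $z$.

\subsection{Electrostatic estimates}\label{sec:electro}

Each word in \eqref{eq:words} is at most two moves away from a word with two particles at distance $2$. This transfers the electrostatic energy to all of $\cC^\perp$.

\begin{theorem}\label{thm:electro}
Every $\psi\in\cC^\perp$ satisfies
\[
\|\psi\|^2\leq\left(2+2r+\frac4\kappa\right)\braket{\psi}{H_\Lambda^\per\psi}.
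\]
\end{theorem}

\begin{proof}
Write $\psi=\sum_\mu\psi(\mu)\ket\mu$ and $\braket{\psi}{H_\Lambda^\per\psi}=V+\kappa K$, where
\[
V=\sum_{x,\mu}\mu_x\mu_{x+2}\,|\psi(\mu)|^2,\qquad K=\sum_{x,\eta}|\braket{\eta}{q_x\psi}|^2,
\]
with $x\in\Lambda$ and $\mu,\eta\in\{0,1\}^\Lambda$. To a word $w$ of length $\ell\leq8$ we associate a vector $\psi_w\in\ell^2(\Lambda\times\{0,1\}^{L-\ell})$. Its entry $\psi_w(y,\xi)$ is the amplitude in $\psi$ of the configuration which reads $w\xi$ around the ring, starting at the site $y$. Thus $\|\psi_w\|^2$ is the sum of the $|\psi(\mu)|^2$, each counted once for every occurrence of $w$ in $\mu$. In particular, $\|\psi_w\|^2\leq V$ if $w$ contains $101$, and Lemma~\ref{lem:words} gives
\begin{equation}\label{eq:cover}
\|\psi\|^2\leq V+\|\psi_{011001}\|^2+\|\psi_{100110}\|^2+\|\psi_{11000110}\|^2 .
\end{equation}

For possibly empty words $s$ and $t$, set
\[
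D_{s,t}=\psi_{s0110t}-\lambda\,\psi_{s1001t}.
\]
The entries of $D_{s,t}$ are the numbers $\braket{\eta}{q_x\psi}$, one for each pair $(x,\eta)$ such that $\eta$ reads $s0000t$ with the four displayed zeros on $[x,x+3]$. Hence $\|D_{s,t}\|^2\leq K$. Moreover,
\[
\|D_{1100,\emptyset}\|^2+\|D_{1,001}\|^2\leq K,
\]
since the first vector only involves pairs with $\eta_{x-1}=0$, and the second only pairs with $\eta_{x-1}=1$.

By the definition of $D_{s,t}$,
\begin{align*}
\psi_{011001}&=D_{\emptyset,01}+\lambda\,\psi_{100101},\\
\psi_{100110}&=D_{10,\emptyset}+\lambda\,\psi_{101001},\\
\psi_{11000110}&=D_{1100,\emptyset}-D_{1,001}+\psi_{10110001},
\end{align*}
where in the third line the two terms $\lambda\psi_{11001001}$ cancel. The last word in each line contains $101$. Inserting these identities into \eqref{eq:cover} and using the triangle and Cauchy-Schwarz inequalities, we obtain
\[
\|\psi\|^2\leq V+2\left(\sqrt K+\sqrt{rV}\right)^2+\left(\sqrt{2K}+\sqrt V\right)^2
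\leq\left[1+2\left(\frac1\kappa+r\right)+\left(\frac2\kappa+1\right)\right](V+\kappa K).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A positive eigenvalue of $H_\Lambda^\per$ belongs to one of the blocks in \eqref{eq:blocks}. On $\cC(R)$ it is at least $\kappa/(1+r)$ by Lemma~\ref{lem:hardcore} and Theorem~\ref{thm:max}. On $\cC^\perp$ it is at least $(2+2r+4/\kappa)^{-1}$ by Theorem~\ref{thm:electro}. This is the first inequality in \eqref{eq:main}. The second follows from $1+r\leq6(1+2r)$ and
\[
2+2r+\frac4\kappa=\frac13\left(\frac6\kappa+6r\right)+\frac23\left(\frac3\kappa+3\right)
\leq\max\left\{\frac6\kappa+6r,\ \frac3\kappa+3\right\}=\frac1{\gamma^\per}.\qedhere
\]
\end{proof}

\end{document}
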